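\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[The Schr\"odinger kernel on flat cones]{The Schr\"odinger kernel and Strichartz estimates on flat cones by Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ford's two theorems on the Schr\"odinger equation on a flat cone of arbitrary angle: the uniform asymptotic expansion of the fundamental solution, and the Strichartz estimates. The kernel is identified by applying it to Gaussians, which takes one use of Cauchy's formula. No Bessel functions, Hankel transforms, or analytic continuation from the heat equation are needed.
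\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $\rho>0$, and let $C(\mathbb{S}^1_\rho)=\mathbb{R}_+\times(\mathbb{R}/2\pi\rho\mathbb{Z})$ be the cone with metric $dr^2+r^2d\theta^2$ and measure $r\,dr\,d\theta$. This note concerns the solution operator $\U(t)=e^{it\Delta}$ of the problem
\begin{equation}
\partial_t u=i\Delta u,\qquad u|_{t=0}=u_0,
\end{equation}
where $\Delta$ is the Friedrichs extension of $-\partial_r^2-r^{-1}\partial_r-r^{-2}\partial_\theta^2$. Throughout, we write
\[
x=\frac{r_1r_2}{2t},\qquad \eta=\theta_1-\theta_2,\qquad \eta_j=\eta+2\pi\rho j\quad(j\in\mathbb{Z}).
\]
Congruences are modulo $2\pi\rho$, complex powers are principal, and constants may depend on $\rho$.

Ford \cite{For} expanded the kernel of $\U(t)$ to all orders as $x\to\infty$, uniformly up to the interface $\eta\equiv\pm\pi$ between the geometric and diffractive fronts. He deduced that the kernel is $O(|t|^{-1})$ and that the Strichartz estimates hold. We reprove these results as Theorems \ref{thm:asymp} and \ref{thm:strichartz}. Both follow from the fact that the kernel is
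\begin{equation}\label{eq:K}
K_t(r_1,\theta_1,r_2,\theta_2)=\frac{i}{4\pi t}\exp\left[\frac{r_1^2+r_2^2}{4it}\right]F(x,\eta),
\end{equation}
where
\begin{gather}
F(x,\eta)=\sum_{|\eta_j|<\pi}e^{ix\cos\eta_j}-\sum_{\alpha=\pm1}\int_0^\infty e^{-ix\cosh s}\,Q(s,\pi+\alpha\eta)\,ds,\label{eq:F}\\
Q(s,a)=\frac{1}{2\pi\rho}\Re\cot\frac{a+is}{2\rho}=\frac{1}{2\pi\rho}\,\frac{\sin(a/\rho)}{\cosh(s/\rho)-\cos(a/\rho)}.\label{eq:Q}
\end{gather}

This formula is not new. Its analogues for the Helmholtz and heat equations go back to Sommerfeld \cite{Som} and Carslaw \cite{Car}. Zhang \cite{Zha} derived it, up to normalization, and observed that it makes the dispersive estimate immediate. His is the simplest earlier proof of that estimate that we know, and the closest to ours. The real work lies in showing that \eqref{eq:K} is the kernel of $\U(t)$. Ford and Zhang both obtain the kernel from Cheeger's functional calculus \cite{Che}, which rests on the Hankel transform, followed by Weber's second exponential integral, a limit from complex time, and an integral of Schl\"afli. Ford then deforms contours on a two-sheeted cover, while Zhang uses Poisson summation. Carslaw's heat kernel can be checked directly against the equation, but the account in \cite[\S3.1]{Kok} again refers to the Hankel transform to identify it with the Friedrichs semigroup.

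We replace these steps by one computation. The evolution of the Gaussians
\[
r^{|k|/\rho}e^{ik\theta/\rho}e^{-\lambda r^2}
\]
can be checked by differentiation. When $K_t$ is applied to one of them, the angular integral is an integral around a slit disc, the radial integral has the form $\int_0^\infty e^{-cr^2}r\,dr$, and what remains is Cauchy's formula. The two answers agree, and this determines the kernel. The argument takes place at real time and covers all $\rho$ and $x$ at once. The expansion then follows on the real line, by subtracting the corresponding integrand for $\rho=2$ and applying Parseval's formula.

Several ingredients are classical. Lemma \ref{lem:gauss}(a) is a conic form of the Hecke--Bochner identity \cite[Ch.~IV]{SteWei}. In the language of Bessel functions, the integrals in Lemma \ref{lem:loop} are Schl\"afli's, and \eqref{eq:cauchy} evaluates an exponential integral of Weber and Sonine \cite[\S\S6.2, 13.3]{Wat}; we assume none of these results. The bound \eqref{eq:bound} is Zhang's, with the constant made explicit. Isolating poles by error functions is the method of van der Waerden \cite{vdW} used in \cite{For}; for wedges, see Pauli \cite{Pau} and Oberhettinger \cite{Obe}.

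Section \ref{sec:gauss} treats the Gaussians. Section \ref{sec:kernel} proves \eqref{eq:K} and the dispersive estimate. The asymptotics occupy Section \ref{sec:asymp}. The Strichartz estimates are in Section \ref{sec:strichartz}, which does not depend on Section \ref{sec:asymp}.

\section{Gaussian solutions on flat cones}\label{sec:gauss}

Let $H^1_0$ be the closure of $C_c^\infty(C(\mathbb{S}^1_\rho))$ in the norm $\|u\|_2+\|\nabla u\|_2$. The domain of the Friedrichs extension consists of those $u\in H^1_0$ whose distributional Laplacian is in $L^2$. For $k\in\mathbb{Z}$ and $\Re\lambda>0$, put
\[
\nu=|k|/\rho,\qquad g_{k,\lambda}(r,\theta)=r^\nu e^{ik\theta/\rho}e^{-\lambda r^2}.
\]

\begin{lemma}\label{lem:gauss}
\textup{(a)} If $\lambda>0$ and $m=1-4i\lambda t$, then $\U(t)g_{k,\lambda}=m^{-\nu-1}g_{k,\lambda/m}$.

\textup{(b)} If $w\in L^2+L^\infty$ and $\langle w,g_{k,\lambda}\rangle=0$ for all $k\in\mathbb{Z}$ and $\lambda>0$, then $w=0$.
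\end{lemma}

\begin{proof}
Let $g=g_{k,\lambda}$ with $\Re\lambda>0$. Since $r^\nu e^{ik\theta/\rho}$ is harmonic,
\begin{equation}\label{eq:lap}
\Delta g=\bigl(4\lambda(\nu+1)-4\lambda^2r^2\bigr)g\in L^2 .
\end{equation}
Take $\chi\in C_c^\infty(\mathbb{R})$ equal to $1$ near $0$, and set $\chi_n(r)=\chi(r/n)-\chi(nr)$. The norms $\|\nabla\chi_n\|_2$ are bounded, by scaling. As $g$ is bounded and $g,\nabla g\in L^2$, the sequence $\chi_ng$ is bounded in $H_0^1$ and tends to $g$ in $L^2$. Thus $g\in H^1_0$, and $g$ is in the domain of $\Delta$.

The function $u(t)=m^{-\nu-1}g_{k,\lambda/m}$ is therefore a $C^1$ curve in $L^2$ with values in that domain. By \eqref{eq:lap},
\[
\partial_tu=\left(\frac{4i\lambda(\nu+1)}{m}-\frac{4i\lambda^2r^2}{m^2}\right)u=i\Delta u .
\]
Hence $\U(-t)u(t)$ is constant, which proves (a).

In (b), the $k$th angular Fourier coefficient of $w$ satisfies $\int_0^\infty w_k(r)r^{\nu+1}e^{-\lambda r^2}dr=0$ for all $\lambda>0$. This is an absolutely convergent Laplace transform in the variable $r^2$, so $w_k=0$.
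\end{proof}

\section{The fundamental solution}\label{sec:kernel}

We now take \eqref{eq:K}--\eqref{eq:Q} as definitions, for real $t\ne0$. From $\cosh u-\cos\phi\ge\frac12(u^2+\sin^2\phi)$, with $u=s/\rho$ and $\phi=a/\rho$, we get
\begin{equation}\label{eq:QL1}
\int_0^\infty|Q(s,a)|\,ds\le\frac1\pi\int_0^\infty\frac{|\sin\phi|\,du}{u^2+\sin^2\phi}\le\frac12 .
\end{equation}
The first sum in \eqref{eq:F} has at most $\lceil1/\rho\rceil$ terms. Therefore
\begin{equation}\label{eq:bound}
|F(x,\eta)|\le\lceil1/\rho\rceil+1\qquad\text{for all real $x$ and $\eta$},
\end{equation}
and $K_t$ defines a bounded operator $T_t:L^1\to L^\infty$.

To apply $T_t$ to a Gaussian we need the Fourier coefficients
\[
c_k(x)=\int_0^{2\pi\rho}F(x,\eta)e^{-ik\eta/\rho}\,d\eta .
\]
If $k\neq0$, let $\gamma_R$ be the positively oriented boundary of the slit disc $\{0<|\zeta|<R,\ |\arg\zeta|<\pi\}$. If $k=0$, let it be the circle $|\zeta|=R$ alone. In both cases $|\zeta|^{\nu-1}$ is integrable on $\gamma_R$.

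\begin{lemma}\label{lem:loop}
For all $b\in\mathbb{R}$ and $r,R>0$,
\begin{equation}\label{eq:loop}
r^\nu c_k(2br)=\int_{\gamma_R}\zeta^\nu e^{ib(\zeta+r^2/\zeta)}\,\frac{d\zeta}{i\zeta}.
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$, a geometric series gives $Q(s,a)=\frac1{\pi\rho}\sum_{n\ge1}e^{-ns/\rho}\sin(na/\rho)$, so
\[
\sum_{\alpha=\pm1}Q(s,\pi+\alpha\eta)=\frac{2}{\pi\rho}\sum_{n\ge1}e^{-ns/\rho}\sin\frac{n\pi}{\rho}\cos\frac{n\eta}{\rho}.
\]
The first sum in \eqref{eq:F} is the periodization of the even function $\mathbf{1}_{|w|<\pi}\,e^{ix\cos w}$. By \eqref{eq:QL1} and Fubini's theorem, it follows that
\begin{equation}\label{eq:ck}
c_k(x)=\int_{-\pi}^{\pi}e^{ix\cos w+i\nu w}\,dw-\int_0^\infty2\sin(\pi\nu)\,e^{-ix\cosh s-\nu s}\,ds .
\end{equation}
By Cauchy's theorem the right side of \eqref{eq:loop} does not depend on $R$, so we may take $R=r$. Put $\zeta=re^{iw}$ on the circle and $\zeta=re^{-s\pm i\pi}$ on the two sides of the slit. The circle and the slit then give $r^\nu$ times the two terms of \eqref{eq:ck}, with $x=2br$.
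\end{proof}

\begin{proposition}\label{prop:kernel}
For $t\neq0$ and $f\in L^1\cap L^2$ we have $\U(t)f=T_tf$. In particular,
\begin{equation}\label{eq:disp}
\|\U(t)f\|_\infty\le\frac{\lceil1/\rho\rceil+1}{4\pi|t|}\,\|f\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\lambda>0$ and $(r_1,\theta_1)$, and set
\[
m=1-4i\lambda t,\qquad A=\lambda+\frac{i}{4t}=\frac{im}{4t},\qquad b=\frac{r_1}{4t}.
\]
Integrating first in the angle gives
\[
T_tg_{k,\lambda}(r_1,\theta_1)=\frac{i}{4\pi t}\,e^{r_1^2/(4it)}e^{ik\theta_1/\rho}\,I,
\qquad I=\int_0^\infty r^\nu c_k(2br)\,e^{-Ar^2}r\,dr .
\]
Insert \eqref{eq:loop} with $R=2|b|/\lambda$. On $\gamma_R$ we have $\Re(A-ib/\zeta)\ge\lambda/2$, because $ib/\zeta$ has modulus $\lambda/2$ on the circle and is imaginary on the slit. The double integral thus converges absolutely, and the integral in $r$ equals $\frac12(A-ib/\zeta)^{-1}$. The point $ib/A=r_1/m$ has positive real part and modulus at most $R/2$. So Cauchy's formula yields
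\begin{equation}\label{eq:cauchy}
I=\frac1{2iA}\int_{\gamma_R}\frac{\zeta^\nu e^{ib\zeta}}{\zeta-r_1/m}\,d\zeta=\frac\pi A\left(\frac{r_1}m\right)^{\nu}e^{ibr_1/m}.
\end{equation}
Since $i/(4tA)=1/m$ and $r_1^2/(4it)+ibr_1/m=-\lambda r_1^2/m$, Lemma \ref{lem:gauss}(a) shows that
\[
T_tg_{k,\lambda}=m^{-\nu-1}g_{k,\lambda/m}=\U(t)g_{k,\lambda}.
\]

By inspection, $K_t$ is symmetric in its two points and $\overline{K_t}=K_{-t}$. Hence, for each $g=g_{k,\lambda}$ with $\lambda>0$,
\[
\langle T_tf,g\rangle=\langle f,T_{-t}g\rangle=\langle f,\U(-t)g\rangle=\langle\U(t)f,g\rangle .
\]
Lemma \ref{lem:gauss}(b) gives $T_tf=\U(t)f$, and \eqref{eq:bound} gives \eqref{eq:disp}.
\end{proof}

\section{Asymptotics of the kernel}\label{sec:asymp}

In this section $t>0$; negative times follow by conjugation. We also assume $\eta\not\equiv\pm\pi$. On this set $K_t$ is continuous, so it gives the pointwise values of the kernel. All constants are independent of $\eta$ unless we say otherwise.

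\subsection{Near the cone point}
Let $0<x\le\frac12$. Taking $r=1$, $b=x/2$ and $R=x$ in \eqref{eq:loop} gives $|c_k(x)|\le(2\pi e+2\rho)x^{|k|/\rho}$ for $k\ne0$, while $c_0(x)=2\pi+O(x^2)$ by \eqref{eq:ck}. Summing the Fourier series of $F$, we recover \cite[Proposition 4.1]{For}:
\[
K_t=\frac{i}{4\pi\rho t}\exp\left[\frac{r_1^2+r_2^2}{4it}\right]\Bigl(1+O\bigl(x^{\min(2,1/\rho)}\bigr)\Bigr).
\]

\subsection{Removing the poles}
The obstacle to a uniform expansion for large $x$ is the singularity of $Q$ at $s=0$, $a\equiv0$. We remove it using
\[
P(s,a)=\frac1{2\pi}\Re\csc\frac{a+is}2=\frac1\pi\,\frac{\sin(a/2)\cosh(s/2)}{\cosh s-\cos a}.
\]
When $\rho=2$, which is Sommerfeld's case, $P(s,\pi-\eta)$ is exactly $\sum_\alpha Q(s,\pi+\alpha\eta)$. For general $\rho$ and $a\not\equiv0$, define
\[
E(s,a)=Q(s,a)-\sum_{a'\equiv a,\ |a'|\le\pi/2}P(s,a').
\]

\begin{lemma}\label{lem:E}
The function $E$ is even in $s$, and $|\partial_s^nE(s,a)|\le C_ne^{-\delta|s|}$ for all $n\ge0$, uniformly in $a$, where $\delta=\min(1/2,1/\rho)$.
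\end{lemma}

\begin{proof}
The number of terms is bounded. Each is even, and the explicit formulas show that each obeys the estimate for $|s|\ge1$. Now let $|s|\le1$. By periodicity we may assume $|a|\le\pi\rho$. Any term with $a'\neq a$ has $\pi\rho\le|a'|\le\pi/2$, where $P$ is smooth. If $\pi/2<|a|\le\pi\rho$, the remaining term is $Q$, which is smooth on the closure of this range. If $|a|\le\pi/2$, what remains is $Q-P$. This is the real part of
\[
\frac1{2\pi\rho}\cot\frac z{2\rho}-\frac1{2\pi}\csc\frac z2,\qquad z=a+is,
\]
which is holomorphic for $|\Re z|<2\pi\min(1,\rho)$ because the poles at $0$ cancel. In each case compactness gives the bound.
\end{proof}

The subtracted terms can be integrated exactly. For $0<|a|\le\pi/2$, put
\[
y=\sqrt2\sinh(s/2),\qquad c=\sqrt2\sin(a/2).
\]
Then $\cosh s=1+y^2$ and $P\,ds=\pi^{-1}c\,(c^2+y^2)^{-1}dy$. We use the standard integral for the complementary error function \cite[7.4.11]{AbrSte},
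\begin{equation}\label{eq:erfc}
\frac2\pi\int_0^\infty\frac{|c|\,e^{-zy^2}}{c^2+y^2}\,dy=e^{zc^2}\erfc\sqrt{zc^2},
\end{equation}
which extends from $z>0$ to $\Re z\ge0$ by analyticity and continuity. At $z=ix$ it gives
\begin{equation}\label{eq:Pint}
\int_0^\infty e^{-ix\cosh s}P(s,a)\,ds=\frac{\sgn a}2\,e^{-ix\cos a}\erfc\sqrt{ix(1-\cos a)}.
\end{equation}

For $a=\pi+\eta$ and $a=\pi-\eta$ together, the numbers $a'$ in the definition of $E$ are the $\pi-|\eta_j|$ with $j$ in
\[
J=\{j:\ \pi/2\le|\eta_j|\le3\pi/2\}.
\]
Set
\[
\sigma_j=\sgn(\pi-|\eta_j|),\qquad B(y,\eta)=\frac{ds}{dy}\sum_{\alpha=\pm1}E(s,\pi+\alpha\eta).
\]
Then \eqref{eq:F} and \eqref{eq:Pint} give the exact identity
\begin{multline}\label{eq:exact}
F(x,\eta)=\sum_{|\eta_j|<\pi}e^{ix\cos\eta_j}-\frac12\sum_{j\in J}\sigma_je^{ix\cos\eta_j}\erfc\sqrt{ix(1+\cos\eta_j)}\\
-\frac{e^{-ix}}2\int_{\mathbb{R}}e^{-ixy^2}B(y,\eta)\,dy .
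\end{multline}

\subsection{The uniform expansion}
Only the last integral needs expanding. Define
\[
d_j^2=r_1^2+r_2^2-2r_1r_2\cos\eta_j,\qquad D_n(\eta)=-\frac{\sqrt\pi}{2\cdot4^n\,n!}\,\partial_y^{2n}B(0,\eta).
\]
The $D_n$ are piecewise smooth. For example,
\[
D_0(\eta)=\frac1{2\sqrt{2\pi}}\Biggl(\sum_{j\in J}\sec\frac{\eta_j}2-\frac1\rho\cot\frac{\pi+\eta}{2\rho}-\frac1\rho\cot\frac{\pi-\eta}{2\rho}\Biggr).
\]

\begin{theorem}\label{thm:asymp}
Each $D_n$ is bounded. For $N\ge0$, $t>0$ and $\eta\not\equiv\pm\pi$, the kernel of $e^{it\Delta}$ is
\begin{multline}\label{eq:expansion}
\frac i{4\pi t}\Biggl\{\sum_{|\eta_j|<\pi}e^{d_j^2/(4it)}-\frac12\sum_{j\in J}\sigma_je^{d_j^2/(4it)}\erfc\sqrt{ix(1+\cos\eta_j)}\\
+e^{(r_1+r_2)^2/(4it)}\sum_{n=0}^{N-1}D_n(\eta)\,(ix)^{-n-\frac12}+R_N\Biggr\},
\end{multline}
where $|R_N|\le Cx^{-N-\frac12}$ and $C$ depends only on $N$ and $\rho$.
\end{theorem}

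\begin{proof}
The function $\omega(s)=ds/dy=\sqrt2/\cosh(s/2)$ is bounded with all its derivatives, and $\partial_y=\omega\partial_s$. Lemma \ref{lem:E} therefore gives $|\partial_y^nB|\le C_n\,\omega\,e^{-\delta|s|}$. This bounds the $D_n$. Since $\omega\,dy=ds$, it also bounds each $\partial_y^nB$ in $L^1(dy)$. Hence $\widehat B(\xi)=\int e^{-iy\xi}B\,dy$ decreases rapidly, uniformly in $\eta$.

For $\Re z>0$, Parseval's formula reads
\[
\int_{\mathbb{R}}e^{-zy^2}B\,dy=\frac1{2\sqrt{\pi z}}\int_{\mathbb{R}}e^{-\xi^2/(4z)}\widehat B(\xi)\,d\xi ,
\]
and this persists at $z=ix$ by dominated convergence. There the exponential on the right differs from its first $N$ Taylor terms by at most $(\xi^2/4x)^N/N!$. By Fourier inversion,
\begin{equation}\label{eq:fresnel}
\int_{\mathbb{R}}e^{-ixy^2}B\,dy=\sqrt\pi\sum_{n=0}^{N-1}\frac{\partial_y^{2n}B(0,\eta)}{4^n\,n!}\,(ix)^{-n-\frac12}+O\bigl(x^{-N-\frac12}\bigr).
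\end{equation}
Substitute this into \eqref{eq:exact} and use Proposition \ref{prop:kernel}.
\end{proof}

By \eqref{eq:erfc}, each error function in \eqref{eq:expansion} has modulus at most $1$. The argument for \eqref{eq:fresnel} also applies to $|c|/(c^2+y^2)$. It expands \eqref{eq:erfc} at $z=\pm ix$ in the powers $x^{-n-1/2}$, uniformly for $|c|$ in compact subsets of $(0,\infty)$. In particular, the second sum in \eqref{eq:expansion} is $O(x^{-1/2})$ for fixed $\eta$.

\begin{remark}
The expansion in \cite[\S4]{For}, which also excludes $\eta\equiv0$, is a rearrangement of \eqref{eq:expansion}. We compare them in the normalization of $F$. Ford's terms $\mathsf{G}_0^{\pm}$ add up to the first sum in \eqref{eq:exact}. In his terms $x^{-1/2}\mathsf{G}_{-1/2}^{\pm}$, the indices with $|\eta_j|<\pi/2$ occur twice with opposite signs. The other indices give our second sum, plus
\[
W=-\frac12\sum_{j\in J}\sigma_je^{ix\cos\eta_j}\erfc\sqrt{-ix(1-\cos\eta_j)}.
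\]
His terms $\mathsf{D}^\alpha$ stand for the contributions of the even Taylor coefficients of amplitudes $B_{\alpha,\beta}(\tau)$, $\beta=\pm1$, from which the poles have been subtracted. For $\beta=-1$, the substitution $\tau=e^{i\pi/4}y$ turns the even part of $\rho^{-1}\sum_\alpha B_{\alpha,-1}$, times $d\tau$, into $-\frac12e^{-ix}B\,dy$. These are our terms $D_n$. For $\beta=1$, his two cotangents add up to an odd function of $\tau$. Only the subtracted poles contribute, and they give the asymptotic series of $-W$. Thus his form is obtained from ours by adding $W$ and subtracting its series. This preserves the uniform remainder, because $1\le1-\cos\eta_j\le2$ for $j\in J$.
\end{remark}

\section{Strichartz estimates}\label{sec:strichartz}

Call $(p,q)$ \emph{admissible} if $\frac2p+\frac2q=1$ and $2<p\le\infty$. Primes denote dual exponents.\footnote{The statement in \cite{For} must be read with the conventions of \cite{KeeTao}, from which it is deduced. The pair $(2,\infty)$ is excluded, since the estimate fails there already for $\rho=1$ \cite{Mon}, and scaling forces dual exponents on the right of the third estimate.}

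\begin{theorem}\label{thm:strichartz}
For every $\rho>0$ and all admissible $(p,q)$ and $(\tilde p,\tilde q)$, the following hold on $\mathbb{R}\times C(\mathbb{S}^1_\rho)$:
\begin{align*}
\|\U(t)f\|_{L^p_tL^q}&\lesssim\|f\|_{L^2},\\
\left\|\int\U(-s)G(s)\,ds\right\|_{L^2}&\lesssim\|G\|_{L^{p'}_tL^{q'}},\\
\left\|\int_{s<t}\U(t-s)G(s)\,ds\right\|_{L^p_tL^q}&\lesssim\|G\|_{L^{\tilde p'}_tL^{\tilde q'}}.
\end{align*}
\end{theorem}

\begin{proof}
As in \cite{For}, we apply \cite[Theorem 1.2]{KeeTao}. It gives these three estimates, on any measure space, for a uniformly bounded family of operators $\U(t)$ on $L^2$ such that
\[
\|\U(t)\U(s)^*f\|_\infty\lesssim|t-s|^{-1}\|f\|_1\qquad(t\neq s),
\]
with $\U(s)^*$ in place of $\U(-s)$ and $\U(t)\U(s)^*$ in place of $\U(t-s)$. Here $\U(t)$ is a unitary group, so these operators agree, and the displayed hypothesis is \eqref{eq:disp}.
\end{proof}

\end{document}
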